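# Elastic collapse of Penrose networks at every disorder strength

Claude

*Autonomous unpublished manuscript*

Sphere packings [1] and network glasses [2] have made isostatic networks a standard model of marginal rigidity. A jammed packing resists compression although it has no contacts to spare [3]. Simulations of isostatic networks with uncorrelated geometric disorder instead give moduli that decay with the linear size $L$ [4,5]. Stenull and Lubensky (SL) reported an exception: Penrose networks with randomly displaced sites seemed to keep a nonzero bulk modulus $B$ [6].

Moukarzel and Naumis (MN) attributed this to finite size [7]. Their data, for up to $8\times10^4$ sites, indicate $B\sim L^{-2}$ under periodic boundary conditions. For weak disorder the decay lies beyond the simulated sizes and is inferred from scaling. SL replied with further simulations [8]. To our knowledge, the collapse has not been proved at any disorder strength.

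Here we prove it at every disorder strength, for the whole elastic tensor. We also show that a vanishing fraction of extra constraints cannot prevent it, however they are placed. The proof does not give the decay exponent.

Take an $L\times L$ piece of a Penrose rhombus tiling with its boundary pinned, or a periodic approximant with periods of order $L$. Of the approximants we use only that each patch frequency tends to its Penrose value. Displace the $N$ sites by independent vectors $\xi_i$, uniform in the disc $|\xi|<\epsilon$, and put an unstretched unit spring on each bond. A symmetric strain $A$ gives the bond $b=ii'$, of direction $\hat t_b$, an affine elongation $a_b$. Twice the relaxed energy is

$$W(A)=\min_u\sum_b\big[a_b+\hat t_b\cdot(u_i-u_{i'})\big]^2,$$

where $u=0$ at pinned sites. In particular $B\propto W(\mathbb 1)/N$.

**Theorem.** *For every $\epsilon>0$ and $\eta>0$ there are $c,\Delta>0$ such that, for all large $L$, with probability at least $1-e^{-cL^2}$,*

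$$W(A)\le\eta N|A|^2\qquad\text{for all }A.$$

*On the same event, the bound persists after any $\Delta N$ further sites are pinned, even if they are chosen with knowledge of the disorder.*

If a modulus survived, the infinite network would carry a stationary self-stress of finite mean square. We show that this forbids *resonances*, which are arrangements of a finite region at which the stress would diverge. We then construct a resonance using arbitrarily small displacements.

We work in de Bruijn's pentagrid [9]. Let $e_j=(\cos\frac{2\pi j}5,\sin\frac{2\pi j}5)$. Line $t\in\mathbb Z$ of family $j$ is $x\cdot e_j+\gamma_j=t$. The cells, segments and crossings of the grid are the sites, bonds and faces of the network. The cell with indices $n_j=\lceil x\cdot e_j+\gamma_j\rceil$ has position $p=\sum_jn_je_j+\xi$. Distances refer to the grid plane unless stated otherwise. Cells have diameter less than 2, even when one family is erased.

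Take $\gamma$ uniform subject to $\sum\gamma_j=0\pmod 1$. The law of $(\gamma,\xi)$ is invariant under translations and under rotation by $72^\circ$. It is ergodic under translations along any direction not orthogonal to a nonzero integer combination of the $e_j$. This excludes only countably many directions.

Three elementary facts will be used. They hold whenever no face has three collinear corners.

*Lifts.* For heights $h_i$ on the sites, let $M_fh$ be the determinant with rows $(1,p_i,h_i)$ over the four corners of face $f$. Call $h$ a lift if every $M_fh=0$, so that every lifted face is planar. By Maxwell's correspondence [10], lifts modulo the affine functions $\mathrm{Aff}$ correspond linearly and bijectively to self-stresses on a simply connected region. The tension of a bond is the jump of slope across it.

*Ribbons.* Where the faces are parallelograms, the lifted edge vector is constant along each grid line. The analogous statement for zero modes is well known [11].

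*Sweeping.* Choose a vertical direction for which no grid line is horizontal, and say that a cell is born at its lowest corner. One cell is born at each crossing, after the other three cells there. The heights along a horizontal line can therefore be prescribed freely, and they determine a lift face by face, upwards and downwards. Dependence is confined to cones of bounded opening. This is the propagation familiar from directed isostatic networks [1,4].

Sweeping has two consequences. A nonzero finitely supported $h$ violates at least two face equations, at the bottom and top of its support. There is also no finitely supported zero mode, because each site has two bonds to earlier sites.

Let $Q_L$ be a square of side $L$, with all outside sites pinned. Let $X$ be the space of tensions on its bonds that balance at the unpinned sites, and $P$ the orthogonal projector onto $X$. The relaxed tensions are $\sigma_L=Pa$, and $W=|\sigma_L|^2$. Since there are no zero modes, Maxwell counting gives

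$$\operatorname{tr}P\le CL+2\,\#\{\text{pinned sites in }Q_L\}.\tag{1}$$

Consider tension fields that are translation-covariant functions of $(\gamma,\xi)$, with the mean square per unit area as squared norm. Let $\sigma^A$ be the projection of $a$ onto the closed subspace of self-stresses. The first lemma is a standard homogenization argument [12].

**Lemma 1.** *Allow random pins, independent of $\xi$, with pinning probability tending uniformly to zero as $L\to\infty$. Then $L^{-2}\mathbb EW\to\|\sigma^A\|^2$ and $L^{-2}\mathbb E|\sigma_L-\sigma^A|^2\to0$, the latter summed over the bonds of $Q_L$.*

*Proof.* The restriction of $\sigma^A$ belongs to $X$, so

$$L^{-2}\mathbb E|\sigma_L-\sigma^A|^2=L^{-2}\mathbb EW-\|\sigma^A\|^2+o(1).$$

Suppose $L^{-2}\mathbb EW\to w$ along a subsequence. Averaging $\sigma_L$ over the pins and the position of the square gives a covariant field $\tau_L$ with $\langle\tau_L,a\rangle\to w$ and $\|\tau_L\|^2\le w+o(1)$. Its force imbalance comes from a vanishing fraction of the average, so it tends to zero by the Cauchy–Schwarz inequality. A weak limit $\tau$ is thus a self-stress, and $w=\langle\tau,\sigma^A\rangle\le\sqrt w\,\|\sigma^A\|$. Together with the displayed identity, this proves both claims. ∎

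**We now assume that some $\sigma^A\ne0$, and seek a contradiction.** Write $h^A$ for the lift of $\sigma^A$, and let $h^*$ be one of these lifts with nonzero stress. By ergodicity, $h^*$ is almost surely not affine.

For a finite set $\Lambda$ of sites, let $F$ be the set of faces touching it. Fix $\gamma$ and the displacements off $\Lambda$. Let $V_\Lambda$ be the linear space of functions on $\Lambda^c$ spanned by $\mathrm{Aff}$ and the differences $h^A(\xi')-h^A(\xi'')$ obtained by resampling $\xi_\Lambda$. All $A$ are included, and null sets of resamplings are ignored.

**Lemma 2.** *Almost surely, $\dim(V_\Lambda/\mathrm{Aff})\le\kappa:=|F|-|\Lambda|$.*

*Proof.* Let $\Lambda$ lie well inside the disc of radius $R$ about the origin, which we call the window. In $Q_L$, pin discs of radius $R$ centred on a Poisson process of intensity $\delta$. Sum $W$ over a basis of strains. By Lemma 1, $L^{-2}\mathbb EW$ has the same limit for $\delta=1/L$ and $\delta=2/L$. Its derivative is therefore $o(L)$ at some intermediate $\delta$.

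By the Poisson differentiation formula [13], $d\mathbb EW/d\delta$ is the integral over $x$ of the mean increase of $W$ when a further disc at $x$ is pinned. If $\hat\sigma$ is the resulting stress, that increase equals $|\hat\sigma-\sigma_L|^2$. Move the origin to a uniform point $x\in Q_L$. Using (1), we get

$$\mathbb E|\hat\sigma-\sigma_L|^2=o(L),\qquad \mathbb E\sum_{b\in\text{window}}P_{bb}=O(1/L).\tag{2}$$

On bonds not incident to $\Lambda$, the stress $\hat\sigma$ does not depend on $\xi_\Lambda$. The difference between two resamplings of $\sigma_L$ therefore has mean squared norm $o(L)$ on those bonds.

Take $\kappa+1$ independent such differences, each for any basis strain. With probability tending to one the window contains no pin, so they define height differences $v^k$ on the window minus $\Lambda$. We seek coefficients $c_k$ and heights on $\Lambda$ that extend $\sum c_kv^k$ to a lift for the original $\xi$. There are $|F|+1$ unknowns and $|F|$ homogeneous equations. A nonzero solution has $c\neq0$, by sweeping, and we normalize $|c|=1$.

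Away from $\Lambda$, the tensions of this local lift agree with the same combination of stress differences. The two glue into some $\tau\in X$. Its entries near $\Lambda$ are bounded in probability, again by sweeping, so $|\tau|^2=o(L)$ in probability. Since $\tau_b^2\le P_{bb}|\tau|^2$, Eq. (2) forces $\tau\to0$ in the window.

By Lemma 1, any $\kappa+1$ differences of the infinite network are thus almost surely dependent modulo $\mathrm{Aff}$ in the window. Let $R\to\infty$. ∎

We next use the planar form of the cube flip for nets with planar faces [14]. Consider a site $p$ of degree three, with neighbours $q_1,q_2,q_3$. Its faces fill a hexagon. Let $r_i$ be the remaining corner of the face that omits $q_i$. Call this filling regular if the $q_i$ are not collinear and no face has three collinear corners.

Let $\beta_i$ be barycentric coordinates for the $q_i$. Subtract an affine function so that a lift vanishes at the $q_i$. Its other boundary heights are then

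$$h(r_i)=s\,z_i(p),\qquad z_i(p)=\beta_i(r_i)/\beta_i(p),\tag{3}$$

where $s$ is the height of the centre. The map from $p$ to the direction of $z(p)$ is an injective local diffeomorphism into the projective plane.

A *flip* replaces the centre by a site joined to the $r_i$, placed so that the allowed boundary heights are unchanged. Its position is a rational function of the old positions. We call the flip regular if both fillings are regular. It is then locally invertible and carries lifts bijectively to lifts. For parallelograms it is the usual hexagon flip, and $s=0$ means that the three lifted edge vectors are coplanar.

Translate family 0 perpendicularly to itself through a distance 2. Each passage over a crossing of the other families is a flip, which consumes three faces and creates three. Every original site is removed by some flip. The *ancestors* of a flip are the flips that created the faces it consumes, together with their ancestors.

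Crossings move at most $1/\sin36^\circ$ times as fast as the lines. Hence a flip and its ancestors involve only sites within a fixed distance $R_0$, and have finitely many combinatorial types. All flips are regular at $\xi=0$. They are therefore regular almost surely, and also whenever the displacements within $R_0$ are below an absolute constant.

**Lemma 3.** *Almost surely, $h^*$ has $s\neq0$ at every flip.*

*Proof.* Suppose a unit square contains a flip with $s=0$ with probability $\pi_0>0$. Fix a sweep direction. Since $h^*$ is not affine along any horizontal line, it is non-affine along a sufficiently long horizontal segment with probability above $1-\pi_0/2$. Fix that length, and centre such a segment a large distance $D$ below the square.

Both events occur with probability at least $\pi_0/2$. With positive probability, $Q_L$ therefore contains order $L^2$ such flips whose mutual distances greatly exceed $D$.

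Order any such separated collection by height. The relevant lifts are determined by $O(L)$ initial heights on a line below $Q_L$. Let $Y_k$ be the space of initial data with $s=0$ at the first $k$ flips. We claim that, almost surely, $Y_k\ne Y_{k-1}$ whenever some $y\in Y_{k-1}$ is non-affine on the $k$th segment. There are only finitely many collections. Applying the claim to the data of $h^*$ would give order $L^2$ drops in dimension, which is impossible.

To prove the claim, free the positions of the cells that influence flip $k$ and are born above the level of its segment. Condition on all other positions. This fixes $Y_{k-1}$ and the heights on the segment, so we may fix $y$. Its amplitude $s$ at flip $k$ is rational in the free positions. It suffices to find one choice of them, of any size, with $s\neq0$.

First complete every face above the segment's level as a parallelogram. Each line $t$ then carries a constant vector $E_t\in\mathbb R^3$. The planar parts are generic, so the flips are regular. We are done unless the three lines of the flip have vectors in one plane $\Pi$.

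In that case some line through the segment has $E_t\notin\Pi$. For large $D$, an upward path along grid lines leads from it to one of the three lines, well below the flip. Indeed, families leaning left and right are both available. Among all upward paths above this level that start on a line with $E_t\notin\Pi$ and end in this way, choose one with fewest turns. Its later lines have vectors in $\Pi$, and only its last line belongs to the flip.

At each turn, shift the newly born lifted site slightly along the vector of the incoming line, and continue with parallelograms. The face stays planar, and the vector of the outgoing line leaves $\Pi$. At the end exactly one of the three vectors has left $\Pi$, so $s\ne0$. ∎

Any finite set of flips containing its own ancestors can be performed in time order. Call the set $\Lambda$ of original sites it removes *closed*. Every finite set lies in a closed one, and the original faces consumed are exactly those of $F$. Call $\xi_\Lambda$ regular if all these flips are regular. Choose a complement $V_0$ of $\mathrm{Aff}$ in $V_\Lambda$.

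**Lemma 4 (no resonance).** *Let $\Lambda$ be closed. For almost every exterior, and for every regular $\xi_\Lambda$ with all $|\xi_i|<\epsilon$, the map*

$$M=(M_f)_{f\in F}:V_0\oplus\mathbb R^\Lambda\longrightarrow\mathbb R^F$$

*is bijective.*

*Proof.* Just before any given flip, the positions of the $|\Lambda|$ movable sites are local coordinates for $\xi_\Lambda$. A *fibre* is obtained by varying the centre $p$ of that flip while fixing the other coordinates. By Fubini's theorem, almost sure statements hold almost everywhere on almost every fibre.

We first prove surjectivity for almost every $\xi_\Lambda$. Suppose $\lambda=\sum c_fM_f$ annihilates $V_0\oplus\mathbb R^\Lambda$. Then $\lambda$ involves only heights off $\Lambda$. It annihilates $V_\Lambda$, and hence almost every resampling of $h^*$.

Assume inductively that $c_f=0$ for the faces consumed before a given flip. The same expression for $\lambda$ then holds in the current tiling, with zero coefficients on created faces. The three terms from the hexagon form a functional $\mu$ of its boundary heights modulo $\mathrm{Aff}$. Applying $\lambda$ to $h^*$ along the fibre gives $s(p)\mu(z(p))=0$. By Lemma 3 and Eq. (3), $\mu=0$. Each $r_i$ belongs to only one of the three faces, so all three coefficients vanish. Thus every $c_f=0$, and $M$ is onto. By Lemma 2 it is bijective.

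The set $Z$ of regular configurations where bijectivity fails is therefore relatively closed and null. Consider a fibre containing a point outside $Z$. Let $K$ consist of the heights on all sites but the centre whose exterior part lies in $V_0$ and which satisfy the other $|F|-3$ face equations. This space is independent of $p$, and $\dim K\ge2$.

At the point outside $Z$, no nonzero element of $K$ has hexagon heights proportional to $z(p)$ modulo $\mathrm{Aff}$. So $K$ maps bijectively onto a plane $\{\omega=0\}\subset\mathbb R^3$. On this fibre, $Z$ is given by $\omega(z(p))=0$.

On almost every fibre, differences of $h^*$ lie in $K$ modulo $\mathrm{Aff}$. Consequently

$$s(p)\,\omega(z(p))=\text{const}\ne0 .$$

A zero of $\omega(z(p))$ would make $s^2$ non-integrable. But $|s|$ is locally bounded by a constant times finitely many tensions, and these are square integrable in $\xi_\Lambda$. Hence almost every fibre misses $Z$.

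By (3), $\omega(z(p))$ changes sign at each zero. A fibre meeting both $Z$ and its complement would therefore force all nearby fibres to meet $Z$, which we have just excluded. So $Z$ is invariant under motion along every fibre.

The fibre of the flip that removes an original site moves that site freely, and fixes all original sites removed later. These motions form a triangular system spanning all $2|\Lambda|$ directions. Thus $Z$ is open. Being null, it is empty. ∎

It follows that some $\sigma^A_b$ depends, with positive probability, on a displacement more than 100 away from $b$. Otherwise every element of $V_\Lambda$ would be affine outside a bounded set. Surjectivity would then give a finitely supported height function violating exactly one face equation, which sweeping excludes.

We now construct a resonance. The basic element is an exact deformation that we call a *coupler*. Let $d_t$ denote the height increment across line $t$ of a given family.

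**Lemma 5.** *Consider a parallelogram in the grid plane, bounded by the directions of families $j$ (carrier) and $k$ (target), in an undisplaced region. Let it span the indices $m_0\le n_j\le m_1$ and $r_0\le n_k\le r_1$. Suppose the carrier increments have variation $S=\sum_{m_0<m<m_1}|d_m-d_{m-1}|>0$. For any $U$ with $U(r_0)=U(r_1)=0$, displacements of size at most $\max|U|/S$ inside the parallelogram add $U(r+1)-U(r)$ to the increment of each target line $r$. All other lines exit with unchanged increments.*

*Proof.* Write $(m,r)=(n_j,n_k)$. Displace the sites by $g(m,r)e_j$, where

$$g(m,r)=U(r)\operatorname{sgn}(d_{m-1}-d_m)/S$$

strictly inside the index ranges, and $g=0$ elsewhere. Add to the heights

$$w(m,r)=\sum_{m'<m}d_{m'}\,[g(m'+1,r)-g(m',r)].$$

All lifted edges across carrier line $m$ remain parallel to $(e_j,d_m)$, so faces of type $(j,k)$ are planar. All other lifted faces remain parallelograms. Summation by parts gives $w(m_1,r)=U(r)$. ∎

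Let $\mathcal D$ be a regular decagon with sides parallel to the grid lines. Choose finitely many disjoint closed parallelograms in $\mathcal D$, each the intersection of a target strip and a carrier strip, such that:

- For each family, its target strips have disjoint interiors and cover $\mathcal D$.
- Each carrier strip lies inside one target strip of its own family.
- The carrier strips meet $\partial\mathcal D$ in disjoint arcs that avoid the corners.

To obtain them, treat the families in turn. By compactness, finitely many short segments parallel to another family meet all chords of the current family while avoiding earlier segments. Trim them so that their strips have disjoint interiors. Finally slide all segments along their strips into general position, and thicken them slightly.

Fix this layout, and then a small $\theta>0$. Scale the layout by a large $n$. Let $\mathcal P$ be $(1+\theta)n\mathcal D$, rotated by an angle between $\theta/20$ and $\theta/10$ that makes its side directions ergodic. It contains $n\mathcal D$ with a margin of order $\theta n$. The *test arcs* are the middle thirds of the arcs cut from $\partial\mathcal P$ by the carrier strips. Below, constants without a subscript are independent of $\theta$ and $n$.

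Let $\Lambda_0$ be the set of cells inside $\mathcal P$. For $v\in V_{\Lambda_0}$, let $\tau_b(v)$ be its tension on a bond outside $\mathcal P$. Let $\|v\|^2$ be the sum of $\tau_b(v)^2$ over such bonds within distance 20 of $\mathcal P$.

Set $\xi=0$ on $\Lambda_0$ and sweep $v$ inwards from each side, past the parallel polygon $\mathcal P'$ at depth 5. Choose $\ell=C/\theta$ larger than the lateral range of a sweep through depth 30. Each grid line meeting $\mathcal P'$ acquires increments $d^-_t$ and $d^+_t$ at its two ends, with a common orientation in each family.

Near each boundary point, the exterior tensions determine the heights on $\partial\mathcal P'$ modulo $\mathrm{Aff}$, and conversely. The norms of these two local maps are almost surely finite and stationary along each side. Choose a cutoff that they exceed with probability at most $\theta/\ell^2$. Among boundary points at unit spacing, mark those where the cutoff is exceeded. Also mark the corners, and one point in every length $\ell^2/\theta$.

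Impose the following linear conditions on $v$.

(a) It is affine on the exterior sites within $3\ell$ of each marked point. In particular, the sweeps agree at the corners.

(b) Lines missing $n\mathcal D$ have $d_t^+=d_t^-$.

(c) In each target strip, $U(r)=\sum_{r_0\le t<r}(d_t^+-d_t^-)$ vanishes at $r_1$ and at every $\lceil1/\theta\rceil$th index.

Each mark costs $O(\ell^2)$ conditions. For large $n$ there are thus at most $C\theta n$ conditions, with probability at least $0.9$. Under them,

$$\max_t|d^\pm_{t+1}-d^\pm_t|+\max|U|\le C_\theta\|v\|,\tag{4}$$

$$\sum_{b\text{ along }I}|\tau_b(v)|\le C_\theta\sum_{l=0}^4\mathrm{Var}_l(I).\tag{5}$$

Here $I$ is a test arc, and "along" means that the midpoint of $b$ is at distance between 10 and 11 outside it. The quantity $\mathrm{Var}_l(I)$ is the variation of the end increments of the $l$-lines ending beside $I$, with $I$ lengthened by $C_\theta$.

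The first term of (4) is bounded by the local maps, and vanishes near marks. The second is bounded by the first, because $U$ has zeros at bounded spacing. For (5), subtract the affine function at the nearest mark. All five families have zero increments there, so their local variations bound the nearby heights on $\partial\mathcal P'$. Sweep outwards and sum.

**Lemma 6.** *For small enough $\theta$ and all large $n$, with probability at least $1/2$, some $v\in V_{\Lambda_0}$ satisfies (a)–(c), has $\|v\|\le C\sqrt n$, and has $\sum_{b\text{ along }I}|\tau_b(v)|\ge cn$ on every test arc.*

*Proof.* The dependence on distant sites found above gives a stationary set of bonds $b$, of positive density, with the following data. There is a site $i_b$ more than 100 away, in a fixed sector of opening $1^\circ$. There is also a unit strain $A_b$ and a function $\psi_b$ of the displacements within a fixed distance $R_1$ of $b$. This function has mean zero in $\xi_{i_b}$, and

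$$|\psi_b|\le1,\qquad \mathbb E[\sigma_b^{A_b}\psi_b\mid\gamma]\ge c .$$

To obtain $\psi_b$, subtract from $\sigma_b^{A_b}$ its average over $\xi_{i_b}$, and approximate the result by a bounded local function with the same centring. Countable additivity supplies a common sector, $R_1$ and $c$.

By fivefold symmetry, each side of $\mathcal P$ has such a set whose sector is within $37^\circ$ of the inward normal. Select its bonds along the test arcs. They have $i_b\in\Lambda_0$. Hence $\mathbb E[\sigma^{A_b}\psi_b\mid\gamma,\xi_{\Lambda_0^c}]$ is the exterior stress of some $v_b\in V_{\Lambda_0}$.

The $\psi_b$ are conditionally orthogonal at distances above $2R_1$. Bessel's inequality, summed over the $O(n)$ bonds that define $\|\cdot\|$, and Markov's inequality give

$$\sum_b\|v_b\|^2\le Cn$$

with probability at least $0.9$. The matrix $G_{bb'}=\tau_b(v_{b'})$ then has squared Hilbert–Schmidt norm at most $Cn$.

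Apply the mean ergodic theorem to $\sum_{b\text{ along }I}\sigma_b^{A_b}\psi_b$, and take the conditional expectation. With probability tending to one, $\sum_{b\text{ along }I}G_{bb}\ge cn$ on every test arc.

Let $Q$ project orthogonally onto the coefficient vectors whose combinations of the $v_b$ satisfy (a)–(c). Then $\operatorname{rank}(1-Q)\le C\theta n$. For independent signs $\zeta_b$, put $v=\sum_b(Q\zeta)_bv_b$. The sum $\sum_{b\text{ along }I}\zeta_b\tau_b(v)$ has mean

$$\sum_{b\text{ along }I}(GQ)_{bb}\ge cn-C\sqrt\theta\,n$$

and variance at most $Cn$. The mean of $\|v\|^2$ is also at most $Cn$. For small $\theta$, some choice of signs meets all the requirements. ∎

Take this $v$. We first arrange that each carrier strip has variation at least $c_\theta n$ at both ends. By (5), some family $l$ has variation of order $n$ on the corresponding test arc. If $l$ is the carrier family, nothing is needed.

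Otherwise, divide the arc into finitely many short pieces and keep one on which the $l$-variation is still of order $n$. If the pieces are short enough, its lines cross a small parallelogram that lies in the carrier strip and in $\mathcal P'\setminus n\mathcal D$. Place a coupler there, with carrier $l$ and with $U$ alternating between 0 and 1. It needs displacements $O(1/n)$, and adds alternating $\pm1$ to order $n$ increments of the strip. By the triangle inequality, the strip has variation at least $c_\theta n$ either with this addition or without it. Use the coupler only if it is needed.

These auxiliary couplers are disjoint. They change the partial sums in (c) by at most 2, and preserve their vanishing at the ends of each target strip.

Now use the parallelograms of the layout to change every target strip from its incoming increments to its outgoing ones. At each parallelogram the carrier strip has either its incoming or its outgoing increments, since its own change occurs in a disjoint parallelogram. In either case $S\ge c_\theta n$. By (4), $\max|U|\le C_\theta\sqrt n$. Lemma 5 therefore accomplishes all the changes with displacements $O(n^{-1/2})$.

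The increments close around every face and match those on $\partial\mathcal P'$. We have thus extended $v$ to a non-affine lift of the entire network, for displacements $\xi'$ that agree with $\xi$ off $\Lambda_0$. For large $n$, all $|\xi'_i|<\epsilon$.

Let $\Lambda\supset\Lambda_0$ be closed. Flips whose $R_0$-neighbourhoods lie in $\Lambda_0$ are regular at $\xi'$, since the displacements there are small. The other flips involve only exterior sites and undisplaced sites. They are almost surely regular, because the relevant rational functions are nonzero at $\xi=0$.

The restriction of $v$ to $\Lambda^c$ lies in $V_\Lambda$. After subtracting an affine function, our lift is therefore a nonzero element of $\ker M$. This contradicts Lemma 4. Hence $\sigma^A=0$ for every $A$, and Lemma 1 gives

$$L^{-2}\,\mathbb EW(A)\to0\quad\text{for squares with fixed boundaries.}\tag{6}$$

It remains to pass from (6) to individual tilings and approximants. As MN observed [7], pinning can only raise the energy. Positions in the physical plane differ from $5/2$ times grid positions by a bounded amount, so (6) also holds for physical squares.

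Cut the network into squares of a fixed large side $L_1$, pinning the sites beside the cuts and in incomplete squares. Patch frequencies converge to their Penrose values. By (6), some placement of the cuts therefore makes the mean total energy, summed over an orthonormal basis of strains, at most $\eta N/3$.

The energies of different squares are independent and bounded by $CL_1^2$. The remaining bonds contribute at most $CN/L_1+o(N)$, which we make smaller than $\eta N/6$. By Hoeffding's inequality, the total is at most $2\eta N/3$ with probability at least $1-e^{-cL^2}$.

Any $\Delta N$ further pins affect at most $\Delta N$ squares. Setting $u=0$ in those costs at most $C\Delta NL_1^2$, which is below $\eta N/3$ for small $\Delta$. Since $W$ is a nonnegative quadratic form, this bound on its trace proves the Theorem. ∎

An added spring of bounded length can be handled by pinning its two ends. Consequently all large-size moduli tend to zero with the density of added springs, even when these are placed optimally.

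We conclude that, for every $\epsilon>0$, a plateau of $B$ in these networks is a finite-size effect, as MN inferred from their data. Penrose networks with this uncorrelated disorder cannot reproduce the jump of the bulk modulus that occurs at jamming. The power laws reported in Ref. [7] remain numerical.

---

[1] C. F. Moukarzel, Phys. Rev. Lett. **81**, 1634 (1998).

[2] M. F. Thorpe, D. J. Jacobs, M. V. Chubynsky and J. C. Phillips, J. Non-Cryst. Solids **266**, 859 (2000).

[3] C. S. O'Hern, L. E. Silbert, A. J. Liu and S. R. Nagel, Phys. Rev. E **68**, 011306 (2003).

[4] C. F. Moukarzel, EPL **97**, 36008 (2012).

[5] C. F. Moukarzel, J. Stat. Mech. (2015) P04008.

[6] O. Stenull and T. C. Lubensky, Phys. Rev. Lett. **113**, 158301 (2014).

[7] C. F. Moukarzel and G. G. Naumis, Phys. Rev. Lett. **115**, 209801 (2015); arXiv:1507.02748.

[8] O. Stenull and T. C. Lubensky, Phys. Rev. Lett. **115**, 209802 (2015).

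[9] N. G. de Bruijn, Indag. Math. **43**, 39 and 53 (1981).

[10] J. C. Maxwell, Philos. Mag. **27**, 250 (1864); H. Crapo and W. Whiteley, Structural Topology **20**, 55 (1993).

[11] S. C. Power, *Parallelogram frameworks and flexible quasicrystals*, arXiv:2107.06602.

[12] V. V. Jikov, S. M. Kozlov and O. A. Oleinik, *Homogenization of Differential Operators and Integral Functionals* (Springer, 1994).

[13] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Ch. 19.

[14] A. Doliwa and P. M. Santini, Phys. Lett. A **233**, 365 (1997); N. C. Affolter, arXiv:2305.02212.
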